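# Realization of asymptotic cycles in fractional maps of arbitrary positive orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In maps with power-law memory the role of periodic orbits is played by the limits of asymptotically periodic trajectories. Edelman and Helman showed that, for every order $\alpha>0$, such a limit must solve a finite system of equations. In this paper we prove a converse. Every solution of that system is the limit of a trajectory in which only finitely many initial kicks are prescribed, and the convergence can be made faster than any given power of time. This holds for fractional and fractional difference maps of all positive orders, in every dimension and for every period, with no assumption of stability, hyperbolicity, or nondegeneracy. If the order is not an integer and the cycle does not pass through its own mean, the prescribed kicks can be replaced by a change of the nonlinearity away from the cycle. We also prove the necessary conditions for arbitrary kernels of subexponential growth. Finally, we show that for non-integer orders the convergence to a nonconstant cycle is never exponential, and that the converse fails for some kernels of the Edelman–Helman class.

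## 1. Introduction

Fractional maps were obtained by Tarasov and Zaslavsky [1] from the equations of kicked systems, and were extended to orders below one in [2]. Fractional difference maps come from Caputo difference equations [3]. Edelman [4] found equations for the asymptotic cycles of both families when $0<\alpha<1$, and Edelman and Helman [5] extended them to all $\alpha>0$.

Later work gave the equations for multidimensional maps [6], finite formulae for their coefficients [7], and equations for bifurcation points [8]; see the review [9]. Stability conditions are available for fixed points [10, 11] and for period two in fractional difference maps with $0<\alpha<1$ [12]. The authors of [12] list the existence of stable and unstable manifolds of periodic orbits as an open question. Asymptotically periodic solutions have also been constructed under resolvent and Lipschitz assumptions (see, e.g., [13]).

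The results of [4–6] are necessary conditions: they assume that a trajectory converges and then identify its limit. For a map without memory the converse is trivial, because a cycle is itself a trajectory. With memory, the missing past produces an error which decays only as a power of time. An unstable cycle amplifies this error, and a cycle at a bifurcation point may accumulate it.

Our main result, Theorem 4.1, shows that finitely many initial kicks always overcome this error. Theorem 5.1 gives a version without prescribed kicks. Section 3 removes the summability assumption from the necessary conditions, and Section 6 describes the limits of the converse.

We use the Lyapunov–Perron method and slit domains as in singularity analysis [14]. Cancelling a starting error by finitely many terms resembles the use of starting weights in [15]. Lemma 5.1 is a discrete relative of the density theorems for Caputo-stationary functions [16, 17], proved by a duality argument of the kind used in [18].

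## 2. Preliminaries

### 2.1. Maps and prescribed kicks

We consider maps

$$
x_n=f_n-\sum_{k=0}^{n-1}U(n-k)\,G(x_k),\qquad n\ge0, \tag{2.1}
$$

where $x_n\in\mathbb R^d$ and $U(n)=0$ for $n\le0$. Each coordinate may have its own kernel, so $U(n)$ is a real diagonal matrix. Conditions on $U$ are imposed on each diagonal entry. We use the maximum norm on $\mathbb R^d$, and absorb the factor $h^\alpha/\Gamma(\alpha)$ of [5] in $G$.

The kernels of the fractional and fractional difference maps of order $\alpha$ are

$$
U(n)=n^{\alpha-1}\qquad\text{and}\qquad U(n)=\frac{\Gamma(n+\alpha-1)}{\Gamma(n)},\qquad n\ge1. \tag{2.2}
$$

Put $m=\lceil\alpha\rceil$. In Caputo maps, $f$ is the polynomial of degree at most $m-1$ given by the initial conditions.

**Definition 2.1.** A *trajectory with $N$ prescribed kicks* is a sequence

$$
x=f-U*g,\qquad (U*g)_n=\sum_{k<n}U(n-k)g_k, \tag{2.3}
$$

where $g_k=G(x_k)$ for $k\ge N$, the vectors $g_0,\dots,g_{N-1}$ are arbitrary, and $g_k=0$ for $k<0$. When $N=0$ the trajectory is called *ordinary*.

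The fractional difference map of [5] has this form with $g_0=\dots=g_{m-2}=0$. If $f$ is constant, discarding its first $m-1$ points gives exactly Eq. (2.1).

We write $\tilde y(z)=\sum_{n\ge0}y_nz^n$ and $\|y\|_p=\sup_{n\ge0}(n+1)^p|y_n|$. For an integer $p\ge0$, Cauchy's inequalities give

$$
\|y\|_p\le C_p\max_{0\le j\le p}\ \sup_{|z|<1}|\tilde y^{(j)}(z)|. \tag{2.4}
$$

### 2.2. The cycle equations

Let $x^*_n$, $n\in\mathbb Z$, have period $l$, and put $g^*_n=G(x_n^*)$. A trajectory *converges to $x^*$* if $x_n-x_n^*\to0$. We always assume that $G$ is continuous at the points $x_n^*$. For $\omega^l=1$ put

$$
\hat x(\omega)=\frac1l\sum_{n=0}^{l-1}x_n^*\omega^n,\qquad
\hat g(\omega)=\frac1l\sum_{n=0}^{l-1}g_n^*\omega^n,\qquad \bar x=\hat x(1).
$$

In terms of the backward difference $\nabla$, the main theorem of [5] reads as follows.

**Theorem 2.1** ([5, Theorem 4.3]). *Let $d=1$, $\sum|\nabla^mU(n)|<\infty$, and $\sum\nabla^{m-1}U(n)=\pm\infty$. Let $\nabla^{m-1}f_n$ have a finite limit. If a trajectory of Eq. (2.1) converges to $x^*$, then*

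$$
\nabla^mx_n^*=\sum_{j=1}^lS_j\,g^*_{n-j},\qquad \sum_{j=1}^lg_j^*=0,\qquad\text{where } S_j=-\sum_{k\ge0}\nabla^mU(lk+j). \tag{2.5}
$$

Under these assumptions $(1-z)^m\tilde U(z)$ is continuous on the closed unit disc, and its value at $\omega$ is $-\sum_jS_j\omega^j$. The finite Fourier transform therefore turns Eq. (2.5) into the equivalent system

$$
\hat g(1)=0,\qquad \hat x(\omega)+\tilde U(\omega)\hat g(\omega)=0\quad(\omega^l=1,\ \omega\ne1). \tag{2.6}
$$

We call Eq. (2.6) the *cycle equations*, in any dimension. Here $\tilde U(\omega)$ is the radial limit.

## 3. Necessary conditions for arbitrary kernels

Suppose only that the series $\tilde U$ and $\tilde f$ converge in the unit disc. We fix one coordinate and omit its index.

**Theorem 3.1.** *Let a trajectory with finitely many prescribed kicks converge to $x^*$, and let $\omega^l=1$. Suppose that along some sequence $r\uparrow1$,*

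$$
\tilde U(r\omega)\to\lambda\in\mathbb C\cup\{\infty\},\qquad
\frac{(1-r)\tilde f(r\omega)}{1+|\tilde U(r\omega)|}\to0. \tag{3.1}
$$

*Then $\hat x(\omega)+\lambda\hat g(\omega)=0$ if $\lambda$ is finite, and $\hat g(\omega)=0$ if $\lambda=\infty$.*

*Proof.* If $y_n\to0$, then $(1-r)\tilde y(r\omega)\to0$. Applying this to $x-x^*$ and $g-g^*$ gives

$$
(1-r)\tilde x(r\omega)\to\hat x(\omega),\qquad (1-r)\tilde g(r\omega)\to\hat g(\omega).
$$

Multiply the identity $\tilde x=\tilde f-\tilde U\tilde g$ at $z=r\omega$ by $1-r$ and pass to the limit. When $\lambda=\infty$, divide by $\tilde U(r\omega)$ first. $\square$

In particular, for a polynomial $f$ of degree $j$, Eq. (2.6) is necessary whenever $\tilde U$ has finite radial limits at the roots $\omega\ne1$ and $(1-r)^j|\tilde U(r)|\to\infty$. This covers kernels such as $n^{\alpha-1}(2+\cos n)$, none of whose differences is absolutely summable.

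Theorem 3.1 contains Theorem 2.1. Under the assumptions of the latter, $(1-r)^{m-1}|\tilde U(r)|\to\infty$, the function $(1-r)^m\tilde f(r)$ is bounded, and $(1-r)\tilde f(r\omega)\to0$ for $\omega\neq1$.

## 4. Sufficiency of the cycle equations for $\alpha>0$

### 4.1. Kernels of power type

Let $\Omega_\delta=\{|z|<1+\delta\}\setminus[1,1+\delta)$.

**Definition 4.1.** The class $\mathcal P$ consists of the functions which are holomorphic in some $\Omega_\delta$ and which, near $z=1$, are finite sums of terms

$$
(1-z)^b\log^j(1-z)\,h(z), \tag{4.1}
$$

with $b\in\mathbb R$, $j\in\mathbb N_0$, and $h$ holomorphic at $1$. A kernel is *of power type* if $\tilde U\in\mathcal P$ and $|\tilde U(r)|\to\infty$ as $r\uparrow1$.

The class $\mathcal P$ is closed under sums and products. Both kernels (2.2) are of power type for every $\alpha>0$. For the second, $\tilde U(z)=\Gamma(\alpha)z(1-z)^{-\alpha}$. For the first, $\tilde U=\mathrm{Li}_{1-\alpha}$ is holomorphic in $\mathbb C\setminus[1,\infty)$, and by [19, Eq. 25.12.12],

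$$
\mathrm{Li}_{1-\alpha}(z)=\Gamma(\alpha)(-\log z)^{-\alpha}+\sum_{k\ge0}\zeta(1-\alpha-k)\frac{(\log z)^k}{k!},\qquad|\log z|<2\pi.
$$

In both cases

$$
\tilde U(r)\sim\Gamma(\alpha)(1-r)^{-\alpha}. \tag{4.2}
$$

**Lemma 4.1.** *Let $Q=P_1/P_2$, where $P_1,P_2\in\mathcal P$ and $P_2\not\equiv0$. The set $Z$ consisting of $1$ and the zeros of $P_2$ in the closed unit disc is finite. With $\rho(z)=\operatorname{dist}(z,Z)$, there is an integer $\gamma\ge0$ such that*

$$
|Q^{(j)}(z)|\le C_j\,\rho(z)^{-\gamma-j},\qquad |z|<1,\quad z\notin Z,\quad j\ge0. \tag{4.3}
$$

*Proof.* In $P_2$, combine the terms (4.1) which have the same $j$ and whose exponents differ by integers. Discard those which vanish identically, and factor powers of $1-z$ out of the others. Now every $h(1)$ is nonzero and the pairs $(b,j)$ are distinct.

Among the terms with the least $b$, the one with the largest $j$ dominates all other terms as $z\to1$, uniformly in $|\arg(1-z)|<\pi$. Thus $|P_2|$ is bounded below by a power of $|1-z|$ in a slit neighborhood of $1$. Hence $Z$ is finite, and $|Q|\le C\rho^{-\gamma}$ near $Z$ in $\Omega_\delta$, for some $\gamma$.

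If $|z|<1$ and $\rho(z)$ is small, the disc of radius $\rho(z)/2$ about $z$ lies in $\Omega_\delta$. Cauchy's inequalities on this disc give Eq. (4.3). Away from $Z$ the estimate follows from compactness. $\square$

### 4.2. The linearized map

The next lemma solves the linearized equation up to finitely many kicks, whatever its characteristic roots are. The essential point is that the loss of decay, $\gamma+2$, does not depend on the required rate $p$.

**Lemma 4.2.** *Let $U$ be of power type, and let $a_n$ be an $l$-periodic sequence of real $d\times d$ matrices. There is an integer $\gamma\ge0$ with the following property. For each integer $p\ge1$ there are a multiple $N_0$ of $l$, a constant $C_0$, and a linear map $\sigma\mapsto(y,\kappa)$, defined on real sequences with $\|\sigma\|_{p+\gamma+2}<\infty$, such that $\kappa_n=0$ for $n\ge N_0$ and*

$$
y=-U*(ay+\sigma+\kappa),\qquad \|y\|_p+\|\kappa\|_p\le C_0\|\sigma\|_{p+\gamma+2}. \tag{4.4}
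$$

*Proof.* To a sequence $y$ assign the column $\mathbf y(w)$ with entries $\sum_{n\ge0}y_{nl+i}w^n$, $0\le i<l$. Multiplication by $a_n$ becomes multiplication by $A=\operatorname{diag}(a_0,\dots,a_{l-1})$. Convolution with $U$ becomes multiplication by the block matrix

$$
\mathbf U_{ij}(w)=\sum_{n\ge0}U(nl+i-j)w^n=\frac1l\sum_{\omega^l=1}(\omega z)^{j-i}\,\tilde U(\omega z),\qquad z^l=w.
$$

The last expression does not depend on the choice of the root $z$, so it continues $\mathbf U$ to some $\Omega_\delta$. Near $w=1$ take the root near $1$. Then $(1-z)/(1-w)$ is holomorphic and nonzero, so the entries of $\mathbf U$ belong to $\mathcal P$.

The equation in (4.4) becomes

$$
\mathbf y=-H(\boldsymbol\sigma+\boldsymbol\kappa),\qquad H=(I+\mathbf UA)^{-1}\mathbf U. \tag{4.5}
$$

Since $\mathbf U(0)$ is strictly block lower triangular, $\det(I+\mathbf UA)$ equals $1$ at $w=0$. By Cramer's rule, Lemma 4.1 applies to the entries of $H$, with this determinant as $P_2$. Let $Z$, $\rho$, and $\gamma$ be given by that lemma, and put $q=p+\gamma$.

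The derivatives of $\boldsymbol\sigma$ up to order $q$ are continuous on the closed disc and bounded by $C\|\sigma\|_{q+2}$. Let $\boldsymbol\kappa$ be the Hermite interpolation polynomial of degree less than $q|Z|$ for which $\boldsymbol\sigma+\boldsymbol\kappa$ and its first $q-1$ derivatives vanish on $Z$. Its coefficients depend linearly and boundedly on $\sigma$. They are real, because $Z$ is symmetric under conjugation and the interpolant is unique. We take $N_0=lq|Z|$.

Taylor's formula at the nearest point of $Z$ gives

$$
|(\boldsymbol\sigma+\boldsymbol\kappa)^{(j)}(w)|\le C\|\sigma\|_{q+2}\,\rho(w)^{q-j},\qquad 0\le j\le q.
$$

Define $\mathbf y$ by Eq. (4.5). By Eq. (4.3) and the Leibniz rule,

$$
|\mathbf y^{(j)}(w)|\le C\|\sigma\|_{q+2}\,\rho(w)^{p-j},\qquad 0\le j\le p.
$$

Thus the singularities of $\mathbf y$ in the open disc are removable, and Eq. (2.4) gives the required bound. $\square$

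### 4.3. Construction of the trajectories

From now on $G$ is of class $C^{1,\theta}$ near the points $x_n^*$, that is, $DG$ is Hölder continuous there with some exponent $\theta\in(0,1]$. Put $a_n=DG(x_n^*)$, and take $\gamma$ from Lemma 4.2. Fix integers $p$ and $s$ with

$$
p\theta\ge\gamma+2,\qquad s=p+\gamma+2. \tag{4.6}
$$

Let $N_0$ be the number in Lemma 4.2, or any larger multiple of $l$.

**Lemma 4.3.** *There are $\beta_0,C_1>0$ with the following property. Let $N\ge N_0$ be a multiple of $l$, and let a sequence $\varphi$ satisfy*

$$
\beta:=\sup_{n\ge N}(n-N+1)^s|\varphi_n|\le\beta_0. \tag{4.7}
$$

*Then there are sequences $u$ and $y=-U*u$, vanishing for $n<N-N_0$, such that*

$$
|u_n|+|y_n|\le C_1\beta\,(n-N+N_0+1)^{-p},\qquad n\ge N-N_0,
$$

$$
g_n^*+u_n=G(x_n^*+\varphi_n+y_n),\qquad n\ge N. \tag{4.8}
$$

*Proof.* After a shift of time by a multiple of $l$, we may assume that $N=N_0$. The remainder $R_n(v)=G(x_n^*+v)-g_n^*-a_nv$ vanishes at $v=0$. For small $v,v'$ it satisfies

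$$
|R_n(v)-R_n(v')|\le C\max(|v|,|v'|)^\theta|v-v'|.
$$

Put $\sigma(y)_n=a_n\varphi_n+R_n(\varphi_n+y_n)$ for $n\ge N_0$, and $\sigma(y)_n=0$ for $n<N_0$. Eq. (4.6) gives $p(1+\theta)\ge s$. Hence, for small $\beta$ and on a small ball $\|y\|_p\le b$,

$$
\|\sigma(y)\|_s\le C_2\bigl(\beta+(\beta+b)^{1+\theta}\bigr),\qquad
\|\sigma(y)-\sigma(y')\|_s\le C_2(\beta+b)^\theta\|y-y'\|_p.
$$

Let $T$ be the map $\sigma\mapsto y$ of Lemma 4.2, and take $b=2C_0C_2\beta$. If $\beta_0$ is small, $y\mapsto T\sigma(y)$ is a contraction of this ball into itself. Let $y$ be its fixed point, and put $u=ay+\sigma(y)+\kappa$. The bounds follow from Eq. (4.4). For $n\ge N_0$,

$$
u_n=a_n(\varphi_n+y_n)+R_n(\varphi_n+y_n),
$$

which is Eq. (4.8). $\square$

It remains to make the error due to the missing past decay rapidly. This is the only step which uses the cycle equations.

**Lemma 4.4.** *Let $x^*$ solve Eq. (2.6), and let $\varepsilon>0$. There is a finitely supported sequence $e$ with $\sup|e_n|<\varepsilon$ such that*

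$$
\varphi^0:=\bar x-x^*-U*(g^*+e)\quad\text{satisfies}\quad\|\varphi^0\|_{s+1}<\infty. \tag{4.9}
$$

*Here all sequences are restricted to $n\ge0$.*

*Proof.* Since $\hat g(1)=0$, the function $\tilde g^*(z)=\sum_{\omega\ne1}\hat g(\omega)/(1-z/\omega)$ is holomorphic at $1$. We have

$$
\tilde\varphi^0(z)=-\sum_{\omega\ne1}\frac{\hat x(\omega)}{1-z/\omega}-\tilde U(z)\bigl(\tilde g^*(z)+\tilde e(z)\bigr).
$$

By Eq. (2.6), the poles at the roots $\omega\ne1$ cancel. Lemma 4.1 gives $|\tilde U^{(j)}(z)|\le C_j|1-z|^{-\gamma'-j}$ for some integer $\gamma'\ge0$. If $\tilde g^*+\tilde e$ vanishes at $1$ to order $L=\gamma'+s+1$, then $\tilde\varphi^0$ and its first $s+1$ derivatives are bounded in the disc. Eq. (4.9) then follows from Eq. (2.4).

We must show that this can be achieved with small $e$. Work in one coordinate. The vectors $(\tilde e(1),\dots,\tilde e^{(L-1)}(1))$, for finitely supported $e$ with $\sup|e_n|<\varepsilon$, form a convex subset of $\mathbb R^L$. If this subset were proper, some nonzero linear functional would be bounded above on it. Such a functional has the form $\sum_nP(n)e_n$ with a nonzero polynomial $P$, and it is unbounded above because $\sum|P(n)|=\infty$. Hence every vector of $\mathbb R^L$ is attained. $\square$

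We can now prove the main result.

**Theorem 4.1.** *Let $U$ be of power type; in particular, its entries may be kernels (2.2) of any positive orders. Let $x^*$ have period $l$, and let $G$ be of class $C^{1,\theta}$ near its points. The following statements are equivalent.*

*(a) $x^*$ solves the cycle equations (2.6).*

*(b) Some trajectory with constant $f$ and finitely many prescribed kicks converges to $x^*$.*

*(c) For all $p>0$ and $\varepsilon>0$ there is a trajectory with $f\equiv\bar x$ and a finite number $N$ of prescribed kicks such that*

$$
\sup_{n\ge0}|g_n-g_n^*|<\varepsilon,\qquad\sup_{n\ge N}|x_n-x_n^*|<\varepsilon,\qquad x_n-x_n^*=O(n^{-p}).
$$

*Proof.* Clearly (c) implies (b), and (b) implies (a) by Theorem 3.1.

Assume (a). Increase $p$ so that Eq. (4.6) holds, and take $e$ and $\varphi^0$ from Lemma 4.4 with $\varepsilon/2$ in place of $\varepsilon$. For $\varphi=\varphi^0$, the number $\beta$ in Eq. (4.7) is $O(1/N)$. Choose a large multiple $N$ of $l$ beyond the support of $e$, and apply Lemma 4.3. Put

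$$
g=g^*+e+u,\qquad x=x^*+\varphi^0+y.
$$

By Eq. (4.9), $x=\bar x-U*g$. By Eq. (4.8), $g_n=G(x_n)$ for $n\ge N$. The estimates in (c) follow from the two lemmas when $N$ is large enough. $\square$

Usually the prescribed kicks are themselves values of $G$. In that case the map can simply be started from a finite initial segment.

**Corollary 4.1.** *Suppose in addition that $x^*$ solves Eq. (2.6) and that every $DG(x_n^*)$ is invertible. For all $p,\varepsilon>0$ there are points $x_0,\dots,x_{N-1}$ whose continuation by Eq. (2.1), with $f\equiv\bar x$ and $n\ge N$, satisfies*

$$
\sup_{n\ge0}|x_n-x_n^*|<\varepsilon,\qquad x_n-x_n^*=O(n^{-p}).
$$

*Proof.* Apply (c) with a smaller $\varepsilon$. By the inverse function theorem, each $g_k$ with $k<N$ is the value of $G$ at a point close to $x_k^*$. Replace $x_k$ by that point. The right side of Eq. (2.1) then coincides with that of Eq. (2.3). $\square$

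## 5. Trajectories without prescribed kicks

Ordinary trajectories might be subject to further restrictions, for example on the derivatives of $G$ along the cycle. We now show that there are no such local restrictions when the order is not an integer and the cycle avoids its mean.

### 5.1. Changing the recent past

In this subsection $U$ is one of the scalar kernels (2.2), and $\alpha\notin\mathbb N$. Fix an integer $\nu>\alpha+s$, and put $W=\nabla^\nu U$. For $n>\nu$,

$$
W(n)=\int_0^1t^{n-\nu-1}\mu(t)\,dt,\qquad \mu(t)=\frac{(t-1)^\nu}{\Gamma(1-\alpha)}\,\mu_0(t), \tag{5.1}
$$

where $\mu_0(t)=(-\log t)^{-\alpha}$ for the first kernel and $\mu_0(t)=t^{\alpha-1}(1-t)^{-\alpha}$ for the second. For $0<\alpha<1$ this follows from Euler's gamma and beta integrals. It extends to $0<\operatorname{Re}\alpha<\nu+1$ by analytic continuation.

The function $\mu$ is integrable, has no zeros in $(0,1)$, and is $O((1-t)^{\nu-\alpha})$ at $1$. Hence $W(n)=O(n^{\alpha-\nu-1})$, and

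$$
\sum_{n\ge1}n^s|W(n)|<\infty. \tag{5.2}
$$

**Lemma 5.1.** *For all $J\ge1$, $v\in\mathbb R^J$, and $\varepsilon>0$, there is a finitely supported sequence $\eta$ on the negative integers such that*

$$
(U*\eta)_{-j}=v_j\quad(1\le j\le J),\qquad [\eta]:=\sum_{n\ge0}(n+1)^s|(U*\eta)_n|<\varepsilon.
$$

*Proof.* For $i>\nu$, let $\eta^{(i)}$ be the sequence of coefficients of $z^{-i}(1-z)^\nu$. It is supported on the negative integers, and $(U*\eta^{(i)})_n=W(n+i)$. By Eq. (5.2), the seminorm $[\,\cdot\,]$ is finite on the span $V$ of these sequences.

The vectors $v$ attained by $\eta\in V$ with $[\eta]<\varepsilon$ form a symmetric convex set. Suppose that it is not $\mathbb R^J$. Then there is a nonzero vector $(\psi_{-1},\dots,\psi_{-J})$ such that

$$
\Bigl|\sum_{j=1}^J\psi_{-j}(U*\eta)_{-j}\Bigr|\le C[\eta],\qquad\eta\in V.
$$

By the Hahn–Banach theorem in the weighted space $\ell^1$, there are numbers $\psi_n=O((n+1)^s)$, $n\ge0$, such that

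$$
\sum_{n\ge-J}\psi_nW(n+i)=0,\qquad i>\nu.
$$

Put $\Psi(t)=\sum_{n\ge-J}\psi_nt^{n+J}$. This series is absolutely bounded by $C(1-t)^{-s-1}$. Since $\nu>\alpha+s$, the function $\Psi\mu$ is integrable, and we may interchange the sum with the integral in Eq. (5.1). For $i>\nu+J$ this gives

$$
\int_0^1t^{i-\nu-J-1}\,\Psi(t)\mu(t)\,dt=0.
$$

All moments of $\Psi\mu$ vanish, so $\Psi\equiv0$. This contradicts the choice of $\psi_{-1},\dots,\psi_{-J}$. $\square$

### 5.2. Ordinary trajectories converging to a given cycle

**Theorem 5.1.** *Let $U$ be of power type, and let its first entry be a kernel (2.2) of non-integer order. Let $G:\mathbb R^d\to\mathbb R^d$ be of class $C^{1,\theta}$ near the points of a periodic sequence $x^*$, and suppose that $\bar x$ is not one of these points.*

*Then $x^*$ solves Eq. (2.6) if and only if there is a function $G_1$, equal to $G$ near the points of $x^*$, for which an ordinary trajectory with constant $f$ converges to $x^*$. For any given $p$, one can take $f\equiv\bar x$, the difference $G_1-G$ smooth with compact support, and $x_n-x_n^*=O(n^{-p})$.*

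*Proof.* Necessity follows from Theorem 3.1. For sufficiency we construct a trajectory whose prescribed kicks occur at distinct points away from the cycle. We then redefine $G$ near those points.

Choose $p,s$ as in Eq. (4.6), then $\nu$ as in Section 5.1, and then $N_0\ge\nu$. Take $e$ and $\varphi^0$ from Lemma 4.4. We will use

$$
\varphi=\varphi^0-U*\eta,
$$

where $\eta$ is supported in $[0,N)$ and acts only on the first coordinate. Below, $U(1)$ and $W$ refer to the first kernel, and $\zeta_n$ denotes the first coordinate of $x_n^*+\varphi_n$.

Let $E$ be the set of first coordinates of $\bar x$ and of the points $x_n^*$. Choose distinct numbers $\xi_1,\dots,\xi_{N_0}\notin E$. Take $\delta>0$ so small that $|\bar x-x_n^*|>2\delta$ for all $n$, and that the closed intervals of radius $2\delta$ about the points of $E\cup\{\xi_i\}$ are disjoint and have total length less than $1$. Let $F$ be their union. Fix $0<\beta_1\le\beta_0$ with $(1+C_1)\beta_1<\delta$, and put $\varepsilon=\beta_1/3$.

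We will choose $N$ and $\eta$ so that:

(i) $\zeta_1,\dots,\zeta_{N-N_0-1}$ are distinct and lie outside $F$;

(ii) $|\zeta_{N-i}-\xi_i|<\delta$ for $1\le i\le N_0$;

(iii) $\sup_{n\ge N}(n-N+1)^s|\varphi_n|<\beta_1$.

For $1\le n\le N-\nu$, a *correction of size $\tau$ at time $n$* adds to $\eta$ the coefficients of $-\tau z^{n-1}(1-z)^\nu/U(1)$. It changes $\zeta_j$ by $\tau W(j-n+1)/U(1)$. In particular, it adds $\tau$ to $\zeta_n$ and leaves the earlier values unchanged. Put $B=\sum|W(j)|/U(1)$. By Eq. (5.2), we can choose $J>N_0$ with

$$
\frac1{U(1)}\sum_{j>J-N_0}j^s|W(j)|<\varepsilon.
$$

Then corrections with $|\tau|\le1$, one at each time $n\le N-J$, together change every $\zeta_j$ by at most $B$. They contribute less than $\varepsilon$ to the quantities in (ii) and (iii).

*Step 1.* Choose $\xi$ at distance greater than $B+1$ from $F$. By Lemma 5.1, there is $\eta'$ with $[\eta']<\varepsilon$ for which the first coordinate of $x^*_{-i}-(U*\eta')_{-i}$ equals $\xi_i$ for $1\le i\le N_0$, and equals $\xi$ for $N_0<i\le J$.

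Start with $\eta_n=\eta'_{n-N}$, where $N>J$ is a multiple of $l$. Take $N$ so large that $e$ and $\eta$ are supported in $[0,N)$, that $|\varphi_n^0|<\varepsilon$ for $n\ge N-J$, and that $\varphi^0$ contributes less than $\varepsilon$ to (iii).

*Step 2.* For $n=1,\dots,N-J$ in turn, make a correction with $|\tau|\le1$ which puts $\zeta_n$ outside $F$. This is possible because $F$ has length less than $1$. Now (ii) and (iii) hold. The values $\zeta_n$ with $N-J<n<N-N_0$ are within $B+\varepsilon$ of $\xi$, so they also lie outside $F$.

*Step 3.* Further corrections at the times $1,\dots,N-N_0-1$ act on $(\zeta_1,\dots,\zeta_{N-N_0-1})$ through an invertible triangular matrix. Arbitrarily small corrections therefore make these values distinct. The conditions already obtained are open, so (i)–(iii) all hold.

*Step 4.* Apply Lemma 4.3 to $\varphi$, and put

$$
g=g^*+e+\eta+u,\qquad x=x^*+\varphi+y.
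$$

Then $x=\bar x-U*g$, $g_n=G(x_n)$ for $n\ge N$, and $x_n-x_n^*=O(n^{-p})$. We have $x_0=\bar x$, $y_n=0$ for $n<N-N_0$, and $|y_n|<\delta$ for all $n$. By (i) and (ii), the points $x_0,\dots,x_{N-1}$ are distinct and lie at distance greater than $2\delta$ from the cycle. By (iii), all later points lie within $\delta$ of the cycle.

Choose smooth functions $\chi_n$ with $\chi_n(x_n)=1$, supported in disjoint balls of radius less than $\delta$ about $x_0,\dots,x_{N-1}$. Put

$$
G_1=G+\sum_{n<N}\bigl(g_n-G(x_n)\bigr)\chi_n.
$$

Then $G_1=G$ near the cycle, and $g_n=G_1(x_n)$ for every $n\ge0$. $\square$

The assumption on $\bar x$ holds automatically for nonconstant cycles of period two.

## 6. A note on the limits of the converse

The choice $f\equiv\bar x$ in Theorems 4.1 and 5.1 is forced by rapid convergence, and the powers of $n$ cannot be replaced by an exponential.

**Theorem 6.1.** *Let $d=1$, let $U$ be a kernel (2.2) with $\alpha\notin\mathbb N$, and let $f$ be a polynomial of degree at most $m-1$. Suppose that a trajectory with finitely many prescribed kicks converges to $x^*$, and that $G$ is Lipschitz near the cycle.*

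*(a) If $x_n-x_n^*=O(n^{-p})$ for some $p>m$, then $f\equiv\bar x$.*

*(b) If $x^*$ is not constant, then $x_n-x_n^*$ does not decay exponentially.*

*Proof.* (a) By Theorem 3.1, $\hat g(1)=0$. Since $g_n-g_n^*=O(n^{-p})$, the function $\tilde g$ is of class $C^{m-1}$ on $[0,1]$. Also, $\tilde x(r)-\bar x/(1-r)$ is bounded. Suppose that $f-\bar x$ is a nonzero polynomial of degree $j$. Then Eq. (4.2) gives

$$
\tilde g(r)=\frac{\tilde f(r)-\tilde x(r)}{\tilde U(r)}\sim c\,(1-r)^{\alpha-j-1},\qquad c\ne0.
$$

The exponent is not an integer and is less than $m-1$. This contradicts Taylor's formula at $r=1$.

(b) Exponential decay would make $\tilde x$ and $\tilde g$ meromorphic at $1$. If $\tilde g\not\equiv0$, then $\tilde U=(\tilde f-\tilde x)/\tilde g$ is also meromorphic there, contrary to Eq. (4.2). Hence $g\equiv0$. Then $x=f$ is a bounded polynomial, so it is constant. $\square$

The assumptions of Theorem 2.1 alone do not imply the converse, even for a linear map.

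**Theorem 6.2.** *Let $U(n)=2+(-1)^nn^{-3/2}$, $\lambda=\zeta(3/2)-1$, and $G(x)=-x/\lambda$. The kernel satisfies the assumptions of Theorem 2.1 with $m=1$, and $x_n^*=(-1)^n$ solves the cycle equations. No trajectory with constant $f$ and finitely many prescribed kicks converges to $x^*$.*

*Proof.* The differences of $U$ are absolutely summable, $\sum U(n)=\infty$, and $\tilde U(-1)=\lambda$. This proves the first two statements.

For a trajectory with finitely many prescribed kicks, $\tilde g=-\tilde x/\lambda+K$ with a polynomial $K$. Therefore

$$
(1-r)\tilde x(-r)\cdot\frac{\lambda-\tilde U(-r)}{\lambda(1-r)}=\tilde f(-r)-\tilde U(-r)K(-r).
$$

The right side is bounded as $r\uparrow1$. If the trajectory converged to $x^*$, the factor $(1-r)\tilde x(-r)$ would tend to $1$. But

$$
\frac{\lambda-\tilde U(-r)}{1-r}=O(1)+\sum_{n\ge1}n^{-3/2}\,\frac{1-r^n}{1-r}\to\infty,
$$

which is a contradiction. $\square$

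## 7. Conclusion

The equations of [4–6] were derived as necessary conditions for asymptotic cycles. Theorem 4.1 shows that they are necessary and sufficient once finitely many initial kicks may be prescribed. It applies to every cycle of the fractional and fractional difference logistic, standard, and Hénon maps, at all parameter values. This includes unstable cycles and cycles at bifurcation points. Under the assumptions of Theorem 5.1, the same equations are also the only local restriction on the limits of ordinary trajectories.

The two directions require different properties of the memory. Necessity depends only on the radial behavior of $\tilde U$ at the roots of unity (Theorem 3.1). Sufficiency holds for kernels of power type, but can fail for kernels which merely have summable differences (Theorem 6.2).

We do not claim that, for a fixed $G$, every cycle is reached by varying the Caputo initial conditions alone. We also leave open the least number of prescribed kicks, and the case of Theorem 5.1 in which the cycle passes through its mean.

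## References

1. V. E. Tarasov, G. M. Zaslavsky, Fractional equations of kicked systems and discrete maps. *J. Phys. A* **41** (2008), 435101.
2. M. Edelman, Universal fractional map and cascade of bifurcations type attractors. *Chaos* **23** (2013), 033127.
3. G.-C. Wu, D. Baleanu, S.-D. Zeng, Discrete chaos in fractional sine and standard maps. *Phys. Lett. A* **378** (2014), 484–487.
4. M. Edelman, Cycles in asymptotically stable and chaotic fractional maps. *Nonlinear Dyn.* **104** (2021), 2829–2841.
5. M. Edelman, A. B. Helman, Asymptotic cycles in fractional maps of arbitrary positive orders. *Fract. Calc. Appl. Anal.* **25** (2022), 181–206; arXiv:2111.12777.
6. M. Edelman, Asymptotic cycles in fractional generalizations of multidimensional maps. *Fract. Calc. Appl. Anal.* (2025); arXiv:2408.00134.
7. M. Edelman, Asymptotically periodic and bifurcation points in fractional difference maps. arXiv:2412.20877.
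8. M. Edelman, A. B. Helman, R. Smidtaite, Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$. *Chaos* **33** (2023), 063123.
9. M. Edelman, On fractional generalizations of the logistic map and their applications. arXiv:2503.13256.
10. J. Čermák, I. Győri, L. Nechvátal, On explicit stability conditions for a linear fractional difference system. *Fract. Calc. Appl. Anal.* **18** (2015), 651–672.
11. M. Edelman, Stability of fixed points in generalized fractional maps of the orders $0<\alpha<1$. *Nonlinear Dyn.* **111** (2023), 10247–10254.
12. S. Bhalekar, P. M. Gade, Fractional order periodic maps: stability analysis and application to the periodic-2 limit cycles in the nonlinear systems. arXiv:2304.08208.
13. E. Alvarez, C. Lizama, Weighted pseudo almost automorphic and S-asymptotically $\omega$-periodic solutions to fractional difference-differential equations. *Electron. J. Differential Equations* **2016**, No. 270, 1–12.
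14. P. Flajolet, A. Odlyzko, Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** (1990), 216–240.
15. C. Lubich, Discretized fractional calculus. *SIAM J. Math. Anal.* **17** (1986), 704–719.
16. C. Bucur, Local density of Caputo-stationary functions in the space of smooth functions. arXiv:1506.07004.
17. A. Carbotti, S. Dipierro, E. Valdinoci, Local density of Caputo-stationary functions of any order. arXiv:1809.04005.
18. T. Ghosh, M. Salo, G. Uhlmann, The Calderón problem for the fractional Schrödinger equation. *Anal. PDE* **13** (2020), 455–475.
19. *NIST Digital Library of Mathematical Functions*, §25.12.
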